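\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{\textbf{Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\binf}{\mathbf{b}_\infty}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\act}{\leftarrowtail}
\newcommand{\sub}{\vartriangleleft}
\newcommand{\loz}{\mathbin{\lozenge}}
\newcommand{\bloz}{\mathbin{\blacklozenge}}

\begin{document}

\title{Interacting bialgebras associated to operads:\\ a proof by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

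\begin{abstract}
Foissy showed that an operad $\bfP$ which receives a morphism from the operad $\binf$ gives, for every
space of colors $V$, two bialgebras in interaction and, in the finite-dimensional case, two bialgebras
in cointeraction. We give a short, self-contained proof of both statements, including the construction
of the four bialgebras. It starts from the fact that an endomorphism of the free $\bfP$-algebra $F$ on $V$
induces a Hopf algebra endomorphism of $S(F)$. The interaction is the Taylor expansion of this action at
the identity, and the cointeraction is given by its matrix coefficients. No brace, dendriform or enveloping
algebra is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

Butcher series can be composed, and can be substituted into each other \cite{CHV}. Calaque, Ebrahimi-Fard
and Manchon \cite{CEM} expressed the compatibility of these operations as a cointeraction between two
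bialgebras of rooted trees. Foissy \cite{Foissy} then traced this pair, and similar ones on graphs and posets,
to a general theorem on operads. Its data are an operad morphism $\theta:\binf\longrightarrow\bfP$ and a vector
space $V$, and it has three parts:
\begin{enumerate}
\item The symmetric coalgebra of the free $\bfP$-algebra $F_\bfP(V)$ is a graded, connected Hopf algebra
$A_\bfP(V)$. The composition of $\bfP$ gives a second Hopf algebra $D_\bfP(V)$, and $A_\bfP(V)$ is a Hopf algebra
in the category of $D_\bfP(V)$-modules \cite[theorem 46]{Foissy}.
\item If $V$ and the spaces $\bfP(n)$ are finite-dimensional, the graded dual $A^*_\bfP(V)$ is a Hopf algebra in the
category of comodules over a commutative bialgebra $D^*_\bfP(V)$, in duality with $D_\bfP(V)$
\cite[corollary 51]{Foissy}.
\item The characters of $D^*_\bfP(V)$ are then the continuous endomorphisms of the completion of $F_\bfP(V)$. They
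act by group endomorphisms on the characters of $A^*_\bfP(V)$ \cite[section 3.3]{Foissy}.
\end{enumerate}

In \cite{Foissy}, the first point goes through the brace algebra of an operad, brace and pre-Lie modules,
the Guin-Oudom theorem \cite{Oudom}, and a uniqueness lemma for coalgebra morphisms. The second point uses
in addition a dendriform Hopf algebra on a tensor algebra and a pairing defined through a completion, followed by
an abelianization and a restriction to invariants. Endomorphisms of $F_\bfP(V)$ appear last, as an application.

We go in the opposite direction. The product of $A_\bfP(V)$ is written with operations of $\bfP$, so every
endomorphism of $F_\bfP(V)$ respects it. We show that each axiom of the interaction and of the cointeraction
is a restatement of this kind of invariance. Apart from the freeness of $F_\bfP(V)$, the only tool is
that a linear identity on a symmetric algebra can be tested on exponentials. No result of the papers quoted here
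is used in the proofs.\\

The theorem is Foissy's, and several of the ideas below have been used before:
\begin{itemize}
\item The closest work is that of Fl{\o}ystad and Munthe-Kaas \cite{FMK}. For finitely generated free pre-Lie and post-Lie
algebras, they obtain the coaction from the action of the monoid of endomorphisms on coordinate rings.
Section \ref{sectdual} follows the same idea. Their Hopf algebras come from completed enveloping algebras and the
Poincar\'e-Birkhoff-Witt theorem, which we avoid. Rahm \cite{Rahm} treats the post-Lie case operadically.
\item The monoid attached to an operad goes back to Kapranov and Manin, Chapoton, and van der Laan; see \cite{CL}.
Its colored version is identified with a monoid of endomorphisms in \cite[propositions 56--58]{Foissy}.
\item The dictionary between products on a symmetric coalgebra and formal multiplications is classical in formal Lie theory;
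see \cite{MPI}. The law $\lfloor e^x,e^y\rfloor$ appears in \cite[theorem 31]{Foissy}. In the pre-Lie case it is
essentially the circle product of \cite{DSV}.
\item Infinitesimally, substitutions are derivations: see \cite{MS} for trees and \cite[remark 2.1]{Dotsenko} in general.
This suggests another way to the first point, which however still requires the Guin-Oudom theorem and leaves
the dual objects to be constructed.
\end{itemize}
Our contribution is to obtain the whole theorem, for all $\bfP$, $\theta$ and $V$, directly from the monoid action.\\

Section 1 contains only definitions. Exponentials are discussed in section 2. In section 3, we introduce the monoid action
(proposition \ref{propsub}) and deduce the three points above (theorems \ref{theointer} and \ref{theocointer},
corollary \ref{corchar}). The formulas are collected in section 4.

\section*{Notations}

\begin{itemize}
\item The base field $\K$ has characteristic zero. We write $[n]$ for $\{1,\ldots,n\}$.
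\item The symmetric algebra $S(X)$ of a space $X$ is given the multiplicative coproduct $\Delta$ for which the elements
of $X$ are primitive. Its counit is $\varepsilon$, and $\pi:S(X)\longrightarrow X$ is the projection on $S^1(X)$.
We use Sweedler's notation $\Delta(a)=a^{(1)}\otimes a^{(2)}$.
\item If $X=\bigoplus X_n$ is graded, then $X^*=\bigoplus X_n^*$ and $\overline{X}=\prod X_n$.
\item As in \cite{Foissy}, operads are symmetric and satisfy $\bfP(0)=(0)$. The expression
$f\circ_{i_1,\ldots,i_k}(g_1,\ldots,g_k)$ means that $g_j$ is inserted in the input $i_j$ of $f$, and the unit in the other inputs.
\end{itemize}

\section{Reminders}

\subsection{$\binf$ algebras}

A \emph{bracket} on a space $X$ is a linear map $\lfloor-,-\rfloor:S(X)\otimes S(X)\longrightarrow X$ with
$\lfloor 1,1\rfloor=0$. Writing $x_J=\prod_{j\in J}x_j$, we attach to it the following product on $S(X)$:
\begin{align}\label{EQstar}
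x_1\ldots x_k\star x_{k+1}\ldots x_{k+l}
=\sum_{\mathcal{J}\text{ partition of }[k+l]}\ \prod_{J\in\mathcal{J}}\lfloor x_{J\cap[k]},x_{J\setminus[k]}\rfloor.
\end{align}
In particular, $1\star 1=1$.

\begin{defi}\label{defibinf}
A $\binf$ algebra is a space $X$ with a bracket such that, for all $a,b,c\in S(X)$:
\begin{align*}
\lfloor a,1\rfloor&=\lfloor 1,a\rfloor=\pi(a),&\lfloor a\star b,c\rfloor&=\lfloor a,b\star c\rfloor.
\end{align*}
\end{defi}

These algebras are governed by an operad $\binf$. A morphism $\theta:\binf\longrightarrow\bfP$ thus turns any
$\bfP$-algebra $X$ into a $\binf$ algebra, whose bracket is given on $S^k(X)\otimes S^l(X)$ by a fixed operation in $\bfP(k+l)$.

\subsection{Interaction and cointeraction}

\begin{defi}\label{defiinter}
Let $(H,\star,\Delta)$ be a Hopf algebra and $B$ a bialgebra.
\begin{enumerate}
\item A right action $\act$ of $B$ on $H$ is an \emph{interaction} if it makes $H$ a Hopf algebra in the category of $B$-modules.
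This means that the antipode is $B$-linear and that, for $a,a'\in H$ and $b\in B$:
\begin{align*}
1\act b&=\varepsilon(b)1,&(a\star a')\act b&=(a\act b^{(1)})\star(a'\act b^{(2)}),\\
\varepsilon(a\act b)&=\varepsilon(a)\varepsilon(b),&\Delta(a\act b)&=(a^{(1)}\act b^{(1)})\otimes(a^{(2)}\act b^{(2)}).
\end{align*}
\item A right coaction $\rho:H\longrightarrow H\otimes B$ is a \emph{cointeraction} if it makes $H$ a Hopf algebra in the category
of $B$-comodules. This means that the antipode is $B$-colinear, that $\rho$ is a morphism of unitary algebras, and that:
\begin{align*}
(\varepsilon\otimes Id)\circ\rho&=\varepsilon(-)1,&(\Delta\otimes Id)\circ\rho&=m_{2,4}\circ(\rho\otimes\rho)\circ\Delta,
\end{align*}
where $m_{2,4}(a\otimes b\otimes a'\otimes b')=a\otimes a'\otimes bb'$.
\end{enumerate}
\end{defi}

\subsection{The objects attached to an operad}\label{sectobjects}

From now on, $\theta:\binf\longrightarrow\bfP$ and $V$ are fixed and omitted from the notation. We recall the formulas of \cite{Foissy}.
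That they make sense and define bialgebras is part of what we shall prove.

\begin{enumerate}
\item The free $\bfP$-algebra on $V$ is $F=\bigoplus_{n\geq1}F_n$, with $F_n=\bfP(n)\otimes_{\mathfrak{S}_n}V^{\otimes n}$.
It is a $\binf$ algebra through $\theta$, and we put $A=(S(F),\star,\Delta)$.

\item The colored version of $\bfP$ is the operad $\bfQ$, with $\bfQ(n)=\bfP(n)\otimes\Hom(V,V^{\otimes n})$,
the diagonal action of $\mathfrak{S}_n$, and the composition:
$$(q\otimes h)\circ(q_1\otimes h_1,\ldots,q_n\otimes h_n)
=\big(q\circ(q_1,\ldots,q_n)\big)\otimes\big((h_1\otimes\ldots\otimes h_n)\circ h\big).$$
Its unit is denoted by $I$. Let $M(n)$ be the space of coinvariants of $\bfQ(n)$, placed in degree $n-1$, and let $M=\bigoplus_{n\geq1}M(n)$.
We put $D=(S(M),*,\Delta)$, where $*$ is the product (\ref{EQstar}) attached to the following bracket. It vanishes on $S^k(M)\otimes S(M)$
for $k\geq2$, it satisfies $\lfloor 1,b\rfloor=\pi(b)$ and, on representatives $f\in\bfQ(n)$, $g_1,\ldots,g_k\in\bfQ$:
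\begin{align}\label{EQbracket}
\lfloor f,g_1\ldots g_k\rfloor=\sum_{i_1,\ldots,i_k\in[n]\text{ distinct}}f\circ_{i_1,\ldots,i_k}(g_1,\ldots,g_k).
\end{align}

\item The class $g\in M$ of $q\otimes h$ acts on $S(F)$ as the derivation of the commutative product such that, for $p\in\bfP(n)$
and $v_1,\ldots,v_n\in V$:
\begin{align}\label{EQder}
p.(v_1,\ldots,v_n)\act g=\sum_{i=1}^n(p\circ_iq).(v_1,\ldots,h(v_i),\ldots,v_n).
\end{align}

\item If $V$ and all the $\bfP(n)$ are finite-dimensional, $A^*$ is the graded dual of $A$, and $D^*$ denotes the algebra $S(M^*)$.
An element $\lambda\in M^*$ is an invariant linear form on $\bfQ$. The coproduct of $D^*$ is multiplicative, and transposes the composition:
\begin{align}\label{EQcop}
\Delta_*(\lambda)=\sum_{n\geq1}\sum\lambda'\otimes\lambda''_1\ldots\lambda''_n,
\end{align}
where $\lambda'\in\bfQ(n)^*$, $\lambda''_i\in\bfQ^*$, and
$\lambda(f\circ(g_1,\ldots,g_n))=\sum\lambda'(f)\lambda''_1(g_1)\ldots\lambda''_n(g_n)$ for $f\in\bfQ(n)$.
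A priori, (\ref{EQcop}) is only an element of $S(\bfQ^*)\otimes S(\bfQ^*)$.
\end{enumerate}

\section{Exponentials in symmetric coalgebras}

\subsection{Definition and main property}

Let $R$ be a commutative, unitary $\K$-algebra. We put $X_R=R\otimes X$. Multilinear maps are extended $R$-linearly without
change of notation, and tensor products of extended spaces are taken over $R$. An element $x\in X_R$ is \emph{infinitesimal} if it is a
combination of elements of $X$ with nilpotent coefficients. Its \emph{exponential} is then the finite sum $e^x=\sum x^n/n!\in S(X)_R$.
As $x$ is primitive, $e^x$ is group-like:
\begin{align*}
\Delta(e^x)&=e^x\otimes e^x,&\varepsilon(e^x)&=1.
\end{align*}
A map $u:X\longrightarrow Y$ is \emph{polynomial} if it is a finite sum $u(x)=\sum u_n(x,\ldots,x)$, where $u_n$ is $n$-linear.
It is extended to $X_R$ by the same formula; the extension depends only on $u$, which determines the symmetrizations of the $u_n$.

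\begin{lemma}\label{lemexp}
\begin{enumerate}
\item Two multilinear maps on $S(X_1)\times\ldots\times S(X_r)$ which agree on exponentials, for all $R$, are equal.
\item If $u:X\longrightarrow Y$ is polynomial, there is a unique linear map $U:S(X)\longrightarrow Y$ such that $U(e^x)=u(x)$
for every infinitesimal $x$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Over $\K[t_1,\ldots,t_k]/(t_1^2,\ldots,t_k^2)$, the monomial $x_1\ldots x_k$ is the coefficient of $t_1\ldots t_k$ in
$e^{t_1x_1+\ldots+t_kx_k}=\prod(1+t_ix_i)$. For several arguments, use disjoint sets of variables.

2. Take $U(x_1\ldots x_n)=\sum_{\sigma\in\mathfrak{S}_n}u_n(x_{\sigma(1)},\ldots,x_{\sigma(n)})$. Uniqueness follows from the first point.
\end{proof}

\subsection{Products of exponentials}

\begin{prop}\label{propexp}
Let $X$ be a space with a bracket. For infinitesimal $x$ and $y$, the element $x\bloz y=\lfloor e^x,e^y\rfloor$ is infinitesimal, and:
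\begin{align}\label{EQexp}
e^x\star e^y=e^{x\bloz y}.
\end{align}
The space $X$ is a $\binf$ algebra if, and only if, $\bloz$ is associative with unit $0$ for all $R$. In this case, $(S(X),\star,\Delta)$ is a Hopf algebra.
\end{prop}

\begin{proof} As $\lfloor1,1\rfloor=0$, the element $x\bloz y$ is infinitesimal. For the same reason, empty blocks may be allowed in (\ref{EQstar}).
Numbering the blocks, we obtain:
$$a\star b=\varepsilon(a)\varepsilon(b)1+\sum_{r\geq1}\frac{1}{r!}\lfloor a^{(1)},b^{(1)}\rfloor\ldots\lfloor a^{(r)},b^{(r)}\rfloor.$$
For the group-like elements $a=e^x$ and $b=e^y$, this is (\ref{EQexp}).

We now apply lemma \ref{lemexp}-1. On exponentials, the axioms of definition \ref{defibinf} read $x\bloz0=0\bloz x=x$ and
$(x\bloz y)\bloz z=x\bloz(y\bloz z)$. By (\ref{EQexp}), they imply that $\star$ is associative with unit $1$. Moreover,
$\star$ is a coalgebra morphism, because $e^x\star e^y$ is group-like. Finally, the coalgebra $S(X)$ is connected, so this
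bialgebra has an antipode.
\end{proof}

In particular, $A$ is a Hopf algebra. It is graded and connected, since the operations of $\bfP$ respect the degree of $F$, and $F_0=(0)$.

\section{Interacting bialgebras from substitution}

\subsection{The monoid of substitutions}

The natural map $\bfQ(n)\longrightarrow\Hom(V,\bfP(n)\otimes V^{\otimes n})$ is injective and equivariant, and is bijective if $V$ is
finite-dimensional. By averaging over $\mathfrak{S}_n$, taking coinvariants is exact and commutes with $\Hom(V,-)$. Hence:
$$M(n)\subseteq\Hom(V,F_n),\quad\text{with equality if $V$ is finite-dimensional.}$$
The class of $q\otimes h$ is the map $v\mapsto q.h(v)$, and $I$ is the canonical map from $V$ to $F$.

Any $g\in M$ therefore extends to a $\bfP$-algebra endomorphism $\phi_g$ of $F$:
\begin{align}\label{EQphi}
\phi_g(p.(v_1,\ldots,v_n))=p.(g(v_1),\ldots,g(v_n)).
\end{align}
For $f,g\in M$ and $a\in A$, we put:
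\begin{align*}
f\loz g&=\phi_g\circ f,&a\sub g&=S(\phi_g)(a).
\end{align*}
Both expressions are linear in their left argument. If $f$ is the class of $q\otimes h\in\bfQ(n)$, then $f\loz g$ sends $v$ to
$q.\big(g^{\otimes n}(h(v))\big)$. By definition of the composition of $\bfQ$, this means that, on representatives:
\begin{align}\label{EQloz}
f\loz g=f\circ(g,\ldots,g)\quad\text{for }f\in\bfQ(n),\ g\in\bfQ.
\end{align}
In particular, $f\loz g\in M$. These definitions and formulas apply over any $R$, since $F_R$ is the free $\bfP$-algebra over $R$ on $V_R$
and $M_R\subseteq\Hom_R(V_R,F_R)$.

\begin{prop}\label{propsub}
For all $R$, $(M_R,\loz)$ is a monoid with unit $I$, and $\sub$ is a right action of this monoid on $A_R$ by Hopf algebra endomorphisms.
\end{prop}

\begin{proof} The morphisms $\phi_g\circ\phi_f$ and $\phi_{f\loz g}$ agree on $V$, so are equal; likewise $\phi_I=Id$.
As $g$ is determined by $\phi_g$, we obtain a monoid and a right action. For any linear map $\phi$, the map $S(\phi)$ respects $1$, $\varepsilon$
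and $\Delta$. The bracket of $F$ is made of operations of $\bfP$, so $\phi_g$ respects it. By (\ref{EQstar}), $S(\phi_g)$ respects $\star$.
Being a bialgebra morphism, it commutes with the antipode.
\end{proof}

We shall also use the following description of $\sub$. An element $a\in A_n$ is a sum of products of terms $p.(v_1,\ldots,v_k)$,
with $n$ letters of $V$ in each product. By (\ref{EQphi}), $a\sub g$ is obtained by replacing every letter $v$ by $g(v)$. Consequently:
\begin{itemize}
\item[(P)] The map $g\mapsto a\sub g$ is polynomial, and given by the same formula over all $R$. Replacing the $n$ letters by their images
under elements of $M(k_1),\ldots,M(k_n)$ gives an element of $A$ of degree $k_1+\ldots+k_n=n+\sum(k_i-1)$.
\end{itemize}

\subsection{Bialgebras in interaction}

Let us say that $f\in M_R$ is \emph{close to $I$} if $f-I$ is infinitesimal. We then put:
$$\delta_f=e^{f-I}\in D_R.$$
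These elements are exactly the exponentials of $S(M)$, and $\delta_I=1$. They behave like Dirac masses on the monoid $M$:

\begin{prop}\label{propD}
The bracket (\ref{EQbracket}) is well-defined on $M$, and $D$ is a Hopf algebra. If $f$ and $g$ are close to $I$, then so is $f\loz g$, and:
\begin{align}\label{EQdirac}
\delta_f*\delta_g=\delta_{f\loz g}.
\end{align}
\end{prop}

\begin{proof} By lemma \ref{lemexp}-2, there is a linear map $M\otimes S(M)\longrightarrow M$ sending $x\otimes e^y$ to $x\loz(I+y)$.
Let us expand (\ref{EQloz}) on representatives, with $x\in\bfQ(n)$:
$$x\loz(I+y)=\sum_{k\geq0}\ \sum_{1\leq i_1<\ldots<i_k\leq n}x\circ_{i_1,\ldots,i_k}(y,\ldots,y)=\sum_{k\geq0}\frac{1}{k!}\lfloor x,y^k\rfloor.$$
By lemma \ref{lemexp}-1, this linear map is given by (\ref{EQbracket}), which is therefore well-defined. For infinitesimal $x,y\in M_R$, we obtain:
$$I+\lfloor e^x,e^y\rfloor=I+y+x\loz(I+y)=(I+x)\loz(I+y).$$
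So the law $\bloz$ of $M$ is $\loz$, translated by $I$. It is associative with unit $0$, and proposition \ref{propexp} gives the result.
\end{proof}

\begin{theo}\label{theointer}
For any $\theta:\binf\longrightarrow\bfP$ and any vector space $V$, formula (\ref{EQder}) extends uniquely to a right action $\act$ of $D$ on $A$.
This action is an interaction.
\end{theo}

\begin{proof} By (P) and lemma \ref{lemexp}-2, there is a unique linear map $\act\,:A\otimes D\longrightarrow A$ such that, for all $f$ close to $I$:
$$a\act\delta_f=a\sub f.$$
By lemma \ref{lemexp}-1, it is enough to check the axioms on the elements $\delta_f$. We have $a\act1=a\sub I=a$ and, by (\ref{EQdirac}):
$$(a\act\delta_f)\act\delta_g=(a\sub f)\sub g=a\sub(f\loz g)=a\act(\delta_f*\delta_g).$$
As $\delta_f$ is group-like, the conditions of definition \ref{defiinter}-1 for $b=\delta_f$ say exactly that $a\mapsto a\sub f$ is
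a Hopf algebra endomorphism. This is proposition \ref{propsub}.

Let $g\in M$. Over $\K[t]/(t^2)$, we have $\delta_{I+tg}=1+tg$, so $a\act g$ is the coefficient of $t$ in $a\sub(I+tg)$. This is the sum
of all the ways to replace one letter $v$ of $a$ by $g(v)$, which is (\ref{EQder}). The extension is unique because $M$ generates $D$:
by (\ref{EQstar}), $g_1*\ldots*g_k$ is equal to $g_1\ldots g_k$ plus shorter monomials.
\end{proof}

\subsection{Dual construction}\label{sectdual}

In this section and the next one, $V$ and all the $\bfP(n)$ are finite-dimensional. Then so are the spaces $A_n$ and $M(n)$.
The product of $A^*$ is the transpose of $\Delta$, and its coproduct $\Delta_\star$ is the transpose of $\star$.

As $\K$ is infinite, $D^*=S(M^*)$ is the algebra of polynomial functions on $M$ which depend on finitely many components.
A tensor product of copies of $A^*$ and $D^*$ is thus a space of functions on the corresponding product of copies of $A$ and $M$,
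and identities in it can be checked pointwise.

\begin{theo}\label{theocointer}
For $\alpha\in A^*$, $\beta\in D^*$, $a\in A$ and $f,g\in M$, we put:
\begin{align}\label{EQdual}
\Delta_*(\beta)(f,g)&=\beta(f\loz g),&\varepsilon(\beta)&=\beta(I),&\rho(\alpha)(a,g)&=\alpha(a\sub g).
\end{align}
\begin{enumerate}
\item These formulas make $D^*$ a graded bialgebra, whose coproduct is (\ref{EQcop}). The map $\rho:A^*\longrightarrow A^*\otimes D^*$
is a cointeraction, homogeneous of degree $0$.
\item The formula $\langle\beta,\delta_f\rangle=\beta(f)$, for $f$ close to $I$, defines a nondegenerate Hopf pairing between $D^*$ and $D$.
For this pairing, $\rho$ is the transpose of $\act$.
\end{enumerate}
\end{theo}

\begin{proof} 1. Let $\alpha\in A_N^*$. By (P), $\alpha(a\sub g)$ is linear in $a$, polynomial in $g$, and involves only the components
of $a$ in $A_0,\ldots,A_N$ and of $g$ in $M(1),\ldots,M(N)$. So $\rho(\alpha)\in A^*\otimes D^*$. The space $M^*$ is spanned by the forms
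$\lambda:f\mapsto\alpha(f(v))$, with $\alpha\in A^*$ and $v\in V$. For such a form, $\lambda(f\loz g)=\rho(\alpha)(f(v),g)$,
so $\Delta_*(M^*)\subseteq M^*\otimes D^*$. As $\Delta_*$ is multiplicative, it takes its values in $D^*\otimes D^*$.
The degree count in (P) shows that $\rho$ and $\Delta_*$ are homogeneous. By (\ref{EQloz}), $\Delta_*(\lambda)$ and (\ref{EQcop})
define the same function on $\bfQ\times\bfQ$, so are equal.

The coalgebra axioms for $D^*$ express that $\loz$ is associative with unit $I$, and the comodule axioms express that $\sub$ is an action.
By proposition \ref{propsub}, for all $\alpha,\alpha'\in A^*$:
\begin{align*}
\rho(\alpha\alpha')(a,g)&=(\alpha\otimes\alpha')(\Delta(a\sub g))\\
&=\alpha(a^{(1)}\sub g)\,\alpha'(a^{(2)}\sub g)=\big(\rho(\alpha)\rho(\alpha')\big)(a,g),\\[2mm]
\big((\Delta_\star\otimes Id)\circ\rho(\alpha)\big)(a,a',g)&=\alpha((a\star a')\sub g)\\
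&=\alpha((a\sub g)\star(a'\sub g))=\big((\rho\otimes\rho)\circ\Delta_\star(\alpha)\big)(a,g,a',g).
\end{align*}
Since $m_{2,4}$ identifies the second and fourth variables, these are the axioms for the product and the coproduct of $A^*$.
Those for the unit and the counit are $\varepsilon(a\sub g)=\varepsilon(a)$ and $1\sub g=1$. The antipode is colinear because
$a\mapsto a\sub g$ commutes with the antipode of $A$.\\

2. The pairing exists by lemma \ref{lemexp}-2. For $f$ and $g$ close to $I$:
\begin{align*}
\langle\beta\beta',\delta_f\rangle&=\beta(f)\beta'(f)=\langle\beta\otimes\beta',\Delta(\delta_f)\rangle,&
\langle1,\delta_f\rangle&=\varepsilon(\delta_f),\\
\langle\Delta_*(\beta),\delta_f\otimes\delta_g\rangle&=\beta(f\loz g)=\langle\beta,\delta_f*\delta_g\rangle,&
\langle\beta,1\rangle&=\varepsilon(\beta),\\
\langle\rho(\alpha),a\otimes\delta_f\rangle&=\alpha(a\sub f)=\alpha(a\act\delta_f).
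\end{align*}
By lemma \ref{lemexp}-1, this is a Hopf pairing and $\rho$ is the transpose of $\act$. The usual pairing of $S(M^*)$ with $S(M)$
is given by $\langle\beta,e^y\rangle_0=\beta(y)$, and is nondegenerate in characteristic zero. Ours is obtained from it by applying the automorphism
$\beta\mapsto\beta(I+\cdot)$ of $D^*$, so is nondegenerate too.
\end{proof}

\textbf{Remark.} If $\lambda\in M^*$, then $\langle\lambda,b\rangle=\lambda(I)\varepsilon(b)+\lambda(\pi(b))$. These values determine a Hopf pairing,
so $\langle-,-\rangle$ is the pairing induced by \cite[proposition 47]{Foissy}, and $\rho$ is the coaction of \cite[corollary 51]{Foissy}.

\subsection{Groups and monoids of characters}

By (P), each component of $\phi_g(x)$, $f\loz g$ or $a\sub g$ depends on finitely many components of the arguments. These operations, and the
identities between them, therefore extend to $\overline{F}$, $\overline{A}$ and $\overline{M}=\Hom(V,\overline{F})$.

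\begin{cor}\label{corchar}
\begin{enumerate}
\item The monoid of characters of $D^*$ is $(\overline{M},\loz)$. The map $g\mapsto\phi_g$ is an anti-isomorphism from it onto the monoid of continuous
$\bfP$-algebra endomorphisms of $\overline{F}$.
\item The group of characters of $A^*$ is $(\overline{F},\bloz)$. Through $\rho$, a character $g\in\overline{M}$ acts on it by
the group endomorphism $\phi_g$.
\end{enumerate}
\end{cor}

\begin{proof} 1. The characters of $S(M^*)$ are the evaluations at the points of $\overline{M}$, and their convolution is $\loz$ by (\ref{EQdual}).
As $F$ is free on $V$ and dense in $\overline{F}$, a continuous endomorphism is equal to $\phi_g$, where $g$ is its restriction to $V$.
Conversely, $\phi_g$ does not lower degrees, so is continuous. We already know that $\phi_{f\loz g}=\phi_g\circ\phi_f$.

2. As an algebra, $A^*=S(F^*)$, so its characters are the elements $e^x\in\overline{A}$, with $x\in\overline{F}$. Their convolution is $\star$.
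The computation giving (\ref{EQexp}) is valid in $\overline{A}$, all sums being finite in each degree; so the group law is $\bloz$.
By (\ref{EQdual}), $g$ sends $e^x$ to $e^x\sub g=e^{\phi_g(x)}$, and this respects $\star$ by proposition \ref{propsub}.
\end{proof}

\textbf{Remark.} The connected versions follow by restriction. Put $M_+=\bigoplus_{n\geq2}M(n)$. By (\ref{EQloz}), $I+M_+$ is a submonoid of $M$.
By (\ref{EQdirac}), $B=S(M_+)$ is a Hopf subalgebra of $D$, so it interacts with $A$. Restricting functions to $I+M_+$ gives a quotient bialgebra
$B^*=S(M_+^*)$ of $D^*$, which cointeracts with $A^*$. It is graded and connected, so its characters form a group: this is $I+\overline{M_+}$,
which corresponds to the automorphisms of $\overline{F}$ tangent to the identity.\\

\textbf{Example.} Let $\bfP$ be the operad of commutative algebras and $V=\K X$. Then $F=M=X\K[X]$ and $f\loz g=f(g(X))$.
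Let $\theta$ send the bracket on $S^1\otimes S^1$ to the product, and the other brackets on $S^k\otimes S^l$, $k,l\geq1$, to zero.
Then $1+x\bloz y=(1+x)(1+y)$ in $\K[[X]]$. If $c_n$ is the coefficient of $X^n$:
\begin{align*}
\Delta_\star(c_n)&=c_n\otimes1+1\otimes c_n+\sum_{i=1}^{n-1}c_i\otimes c_{n-i},&
\rho(c_n)&=\sum_{k=1}^n\ \sum_{\substack{n_1+\ldots+n_k=n,\\ n_1,\ldots,n_k\geq1}}c_k\otimes c_{n_1}\ldots c_{n_k},
\end{align*}
and $\Delta_*(c_n)$ is given by the same formula as $\rho(c_n)$. Here $D^*$ is the Fa\`a di Bruno bialgebra, and the cointeraction
says that substitution of formal series is multiplicative.

\section{Summary}

The monoid $(M,\loz)$ of substitutions of the free $\bfP$-algebra $F$ acts on $A=S(F)$ by Hopf algebra endomorphisms.
Both pairs of bialgebras are read from this action:
$$\begin{array}{c|c|c}
&\text{Interaction }(A,D)&\text{Cointeraction }(A^*,D^*)\\ \hline
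\text{Hypotheses}&\text{none}&V\text{ and the }\bfP(n)\text{ finite-dimensional}\\
\text{Arguments }f,g&\text{close to }I&\text{any elements of }M\\
\text{Product}&\delta_f*\delta_g=\delta_{f\loz g}&(\beta\beta')(f)=\beta(f)\beta'(f)\\
\text{Coproduct}&\Delta(\delta_f)=\delta_f\otimes\delta_f&\Delta_*(\beta)(f,g)=\beta(f\loz g)\\
\text{Action or coaction}&a\act\delta_f=a\sub f&\rho(\alpha)(a,f)=\alpha(a\sub f)
\end{array}$$
The two columns are in duality through $\langle\beta,\delta_f\rangle=\beta(f)$.

\end{document}
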